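\documentclass[11pt]{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\up}[1]{\mathcal S^{\uparrow}_{#1}}
\newcommand{\down}[1]{\mathcal S^{\downarrow}_{#1}}
\newcommand{\vmu}{\boldsymbol\mu}
\newcommand{\hmu}{\hat{\boldsymbol\mu}}
\newcommand{\ls}{\hmu^{\textsc{ls}}}
\newcommand{\vu}{\boldsymbol u}
\newcommand{\vv}{\boldsymbol v}
\newcommand{\vw}{\boldsymbol w}
\newcommand{\vg}{\boldsymbol g}
\newcommand{\vr}{\boldsymbol r}
\newcommand{\vp}{\boldsymbol p}
\newcommand{\vy}{\mathbf y}
\newcommand{\one}{\mathbf 1}
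\newcommand{\en}[1]{|#1|_2}
\newcommand{\sn}[1]{\|#1\|}

\title{Sharp oracle inequalities in shape restricted regression\\
from one Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellec proved sharp oracle inequalities for the Least Squares (LS) estimator
in isotonic regression and in convex regression with arbitrary design points.
We derive them, in expectation and in deviation and with the same or smaller
constants, from a single exponential moment bound. This bound is obtained by
integrating over the constant blocks of the isotonic projection. It gives at
once the parametric rate for sequences with few pieces and the rate
$n^{-2/3}$, and it also covers unimodal regression. The argument is
self-contained and uses no formula for statistical dimensions, no Gaussian
concentration, no metric entropy and no chaining.
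\end{abstract}

\section{Introduction}

Consider the Gaussian sequence model
\begin{equation}
  \vy=\vmu+\sigma\vg,\qquad \vg\sim\mathcal N(\mathbf 0,I_{n\times n}),
\end{equation}
with unknown mean $\vmu\in\R^n$ and noise level $\sigma>0$. We write
$\en{\cdot}$ for the Euclidean norm and $\sn{\cdot}^2=\en{\cdot}^2/n$ for the
loss. Given a closed set $K\subset\R^n$, the LS estimator $\ls(K)$ is a point
of $K$ nearest to $\vy$. An oracle inequality compares
$\sn{\ls(K)-\vmu}^2$ with $\sn{\vu-\vmu}^2$ for $\vu\in K$, and it is sharp if
the latter term has coefficient $1$. The mean $\vmu$ is never assumed to lie
in $K$.

Our purpose is to give a simpler proof of the sharp oracle inequalities of
Bellec \cite{B}, whose statements we number as in the preprint. We first
recall them, together with what their known proofs require.

\subsection{Isotonic regression}

Let $\up n=\{\vu\in\R^n:u_1\le\dots\le u_n\}$ and $\down n=-\up n$. For
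$\vu\in\R^n$, let $k(\vu)$ be the number of maximal intervals of
$\{1,\dots,n\}$ on which $\vu$ is constant, and let
$V(\vu)=\max_iu_i-\min_iu_i$. For $\vmu\in\up n$, the risk of $\ls(\up n)$ was
bounded in terms of $V(\vmu)$ in \cite{MW,Z} and in terms of $k(\vmu)$ in
\cite{CGS}. The main result of \cite{B} for this model, its Theorem 3.2,
states that for all $\vmu\in\R^n$
\begin{equation}\label{eq:intro}
  \E\sn{\ls(\up n)-\vmu}^2\le\min_{\vu\in\up n}
  \Big(\sn{\vu-\vmu}^2+\frac{\sigma^2k(\vu)}n\log\frac{en}{k(\vu)}\Big),
\end{equation}
and gives a corresponding bound with exponential tails. Corollary 3.3 of
\cite{B} is a sharp oracle inequality with the rate $n^{-2/3}$.

After a deterministic reduction, the proofs in \cite{B} rest on three
separate inputs.
\begin{enumerate}
\item Inequality \eqref{eq:intro} uses the value $\sum_{j\le n}1/j$ of the
statistical dimension of $\up n$, obtained in \cite{ALMT} from conic intrinsic
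volumes and reflection groups. Soloff, Guntuboyina and Pitman \cite{SGP} later
deduced it, for exchangeable noise, from a theorem of Sparre Andersen. Theirs
is the simplest route to \eqref{eq:intro} that we know of in the literature.
\item The deviation bounds use the concentration of suprema of Gaussian
processes.
\item The rate $n^{-2/3}$ uses a fixed point condition on localized Gaussian
widths, which is verified with Dudley's integral and the entropy bounds of
\cite{GW,C}.
\end{enumerate}
Other approaches are surveyed in \cite{GS18}. Recently Shang \cite{S} gave an
elementary derivation of the order of the expected risk at each
$\vmu\in\up n$.

\subsection{Convex regression with arbitrary design points}

Fix real numbers $x_1<\dots<x_n$ and set
\[
  \K=\{(f(x_1),\dots,f(x_n))^T:\ f:\R\to\R\text{ convex}\}.
\]
For $\vu\in\K$, let $q(\vu)$ be the least size of a partition of
$\{1,\dots,n\}$ such that $u_i$ is an affine function of $x_i$ on each part.
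The results of \cite{GS15,CGS} concern nearly equispaced designs. Theorem 4.3
of \cite{B} holds for every design: it is a sharp oracle inequality in
deviation with remainder $16\sigma^2q(\vu)\log(en/q(\vu))/n$. The same paper
shows that $n^{-2/3}$ is the rate for the worst design. The upper bounds
depend on the three inputs above.

\subsection{Unimodal regression}

The sequences that first decrease and then increase, in the wide sense, form
the set
\begin{equation}\label{eq:U}
  \U_n=\bigcup_{m=1}^n\down m\times\up{n-m}.
\end{equation}
Here and below, factors of dimension zero are omitted. This set contains $\K$
and is not convex for $n\ge3$. Bounds for $\ls(\U_n)$ appear in
\cite{CL,FMR} and \cite[Appendix A]{B}.

\subsection{Organisation of the paper}

\begin{itemize}
\item \emph{One exponential moment.} Section \ref{s:tool} proves
Lemma \ref{l:main}, which replaces all three inputs.
\item \emph{Isotonic regression.} Section \ref{s:iso} deduces Theorem 3.2 of
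\cite{B} with the same constants, and its Corollary 3.3 with explicit ones.
\item \emph{Convex regression.} Section \ref{s:cvx} deduces Theorem 4.3 of
\cite{B} with $8$ in place of $16$, and the rate $n^{-2/3}$ for every design.
\item \emph{Unimodal regression.} Appendix \ref{s:uni} treats the set $\U_n$.
\end{itemize}
We do not revisit the general theorem of \cite{B} on localized widths, its
minimax lower bound, or its corollary on the rate $n^{-4/5}$. The citations
in this paper serve as credit only, and no proof depends on them.

Several ideas are borrowed. The deterministic reduction in
Proposition \ref{p:red}, and the splitting of the index set according to the
pieces of $\vu$ and the position of a mode, come from \cite{B}. For constant
$\vu$, the integral in Lemma \ref{l:main} is the Laplace transform of the
chi-bar-square distribution, whose computation is classical
\cite{Mi}, \cite[Section 2.4]{RWD}. The cyclic shift argument goes back to
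Spitzer \cite{Sp}. The same decomposition into blocks gives the intrinsic
volumes of the order simplex \cite{GV} and of Weyl chambers \cite{GK}. The
supremum $F(D)$ defined below is an offset complexity as in \cite{LRS}, and
$\E e^{F(D)/2}$ is a rescaled Wills functional \cite{V,Mo}. What we have not
found elsewhere is Step 1 of the lemma, which makes the classical computation
apply at an arbitrary monotone $\vu$, and the derivation of all the oracle
inequalities from the resulting bound.

\subsection{Preliminaries}

If $\vv$ is the projection of $\vy$ onto a closed convex set $K$, then for
all $\vu\in K$
\begin{equation}\label{eq:proj}
  (\vu-\vv)^T(\vy-\vv)\le0,\quad\text{that is,}\quad
  \en{\vy-\vu}^2\ge\en{\vy-\vv}^2+\en{\vv-\vu}^2 .
\end{equation}
For a partition of $\{1,\dots,n\}$ into nonempty sets $T_1,\dots,T_k$,
concavity of the logarithm gives
\begin{equation}\label{eq:jensen}
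  \sum_{j=1}^k\log(e|T_j|)\le k\log(en/k),
\end{equation}
and the right side is nondecreasing in $k\in[1,n]$.

The sets $\up n$, $\K$ and $\U_n$ are invariant under positive scaling, so
\emph{we take $\sigma=1$ in all proofs}. Each minimum over $\vu$ in our
statements is that of a deterministic, coercive, lower semicontinuous function
on a closed set. It is thus attained, and it suffices to prove each bound for
a fixed $\vu$.

\section{A general tool for sharp oracle inequalities}\label{s:tool}

\subsection{Reduction to an exponential moment}

Let $D$ be a closed subset of a Euclidean space containing the origin, and let
$\vg$ be standard Gaussian in that space. For $0<\lambda<1/2$ define
\[
  F(D)=\sup_{\vw\in D}\big(2\vg^T\vw-\en{\vw}^2\big)
      =\en{\vg}^2-\operatorname{dist}(\vg,D)^2,
  \qquad
  \Lambda_\lambda(D)=\log\E e^{\lambda F(D)} .
\]
By symmetry, $\Lambda_\lambda(-D)=\Lambda_\lambda(D)$. On a product of sets,
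$F$ is a sum of independent terms, and on a union it is a maximum. Therefore
\begin{equation}\label{eq:rules}
  \Lambda_\lambda(D\times D')=\Lambda_\lambda(D)+\Lambda_\lambda(D'),
  \qquad
  \Lambda_\lambda\Big(\bigcup_{m=1}^ND_m\Big)
  \le\log N+\max_m\Lambda_\lambda(D_m).
\end{equation}
The inequalities of Jensen and Markov give, for $x>0$,
\begin{equation}\label{eq:markov}
  \E F(D)\le\frac{\Lambda_\lambda(D)}\lambda,\qquad
  \mathbb P\Big(F(D)>\frac{\Lambda_\lambda(D)+x}\lambda\Big)<e^{-x}.
\end{equation}

\begin{prop}\label{p:red}
Let $\sigma=1$, let $K\subset\R^n$ be closed and convex, and let $\vu\in K$.
If $K-\vu\subset D$, then
$\en{\ls(K)-\vmu}^2-\en{\vu-\vmu}^2\le F(D)$.
\end{prop}

\begin{proof}
Apply the second form of \eqref{eq:proj} to $\vy=\vmu+\vg$ and $\vv=\ls(K)$.
After expanding the squares, it bounds the left side by
$2\vg^T\vw-\en{\vw}^2$ with $\vw=\ls(K)-\vu\in D$.
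\end{proof}

\subsection{The monotone cone}

\begin{lemma}\label{l:main}
For all $n\ge1$, $\vu\in\up n$ and $0<\lambda<1/2$,
\[
  \Lambda_\lambda(\up n-\vu)\le
  \frac\lambda{1-2\lambda}\log(en)+\frac32\big(nV(\vu)^2\big)^{1/3}.
\]
\end{lemma}

\begin{proof}
Write $F=F(\up n-\vu)$, $V=V(\vu)$ and $z=(1-2\lambda)^{-1/2}>1$. Let $d(t)$ be
the distance from $t\in\R$ to the interval $[u_1,u_n]$.

\smallskip
\emph{Step 1: replace $\vu$ by its range.}
In this proof let $\vy=\vu+\vg$, let $\vv$ be the projection of $\vy$ onto
$\up n$, and let $\vr=\vy-\vv$. Then $F=\en{\vg}^2-\en{\vr}^2$, and
\eqref{eq:proj} gives $\en{\vg}^2\ge\en{\vr}^2+\sum_id(v_i)^2$. Substituting
the latter in the identity
$\lambda F-\frac12\en{\vg}^2=-\lambda\en{\vr}^2-\frac1{2z^2}\en{\vg}^2$, we get
\begin{equation}\label{eq:step1}
  \E e^{\lambda F}\le(2\pi)^{-n/2}\int_{\R^n}
  \exp\Big(-\frac12\en{\vr}^2-\frac1{2z^2}\sum_{i=1}^nd(v_i)^2\Big)\,d\vy .
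\end{equation}

\emph{Step 2: integrate block by block.}
The blocks of $\vv$ are the maximal intervals on which it is constant. Denote
their lengths by $l_1,\dots,l_k$ and the values of $\vv$ on them by
$t_1<\dots<t_k$. The vector $\vv$ stays nondecreasing if it is slightly raised
or lowered on a whole block, or slightly lowered on an initial segment of a
block. By \eqref{eq:proj}, the restriction of $\vr$ to a block of length $l$
therefore lies in
\[
  P_l=\{\vp\in\R^l:\ p_1+\dots+p_l=0,\ \
  p_1+\dots+p_i\ge0\text{ for all }i<l\}.
\]
Let $\gamma_l$ be the standard Gaussian measure on the hyperplane
$\one^\perp\subset\R^l$. If $\vp$ and its cyclic shift
$(p_{i+1},\dots,p_l,p_1,\dots,p_i)$ both lie in $P_l$, where $1\le i<l$, then
$p_1+\dots+p_i=0$. So the $l$ cyclic shifts of $P_l$ overlap only in null
sets. They have equal measure, hence $\gamma_l(P_l)\le1/l$.

Consider the part of the integral \eqref{eq:step1} where the block lengths
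take given values $l_1,\dots,l_k$. On a block of length $l$, write the
restriction of $\vy$ as $t\one+\vp$ with $\vp\perp\one$, so that Lebesgue
measure becomes $\sqrt l\,dt\,d\vp$. Then $t$ is the value of $\vv$ on the
block and $\vp\in P_l$ is the restriction of $\vr$. The integrand is a product
over the blocks, and integrating $\vp$ over all of $P_l$ leaves the factor
\[
  \sqrt{\frac l{2\pi}}\,\gamma_l(P_l)\,e^{-l\,d(t)^2/(2z^2)}
  \le\psi_l(t):=\frac{e^{-l\,d(t)^2/(2z^2)}}{\sqrt{2\pi l}},
  \qquad
  c_l:=\int_\R\psi_l=\frac zl+\frac V{\sqrt{2\pi l}} .
\]
Now sum over all positive lengths. The resulting integrand is symmetric in
$t_1,\dots,t_k$, so
\begin{equation}\label{eq:step2}
  \E e^{\lambda F}\le\sum_{k\ge1}\ \int\limits_{t_1<\dots<t_k}\
  \sum_{l_1+\dots+l_k=n}\ \prod_{j=1}^k\psi_{l_j}(t_j)\,dt_1\cdots dt_k
  =\sum_{k\ge1}\frac1{k!}\sum_{l_1+\dots+l_k=n}c_{l_1}\cdots c_{l_k}.
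\end{equation}

\emph{Step 3: sum the series.}
The right side of \eqref{eq:step2} is the coefficient of $s^n$ in
\[
  \exp\Big(\sum_{l\ge1}c_ls^l\Big)=(1-s)^{-z}\,G(s),
  \qquad
  G(s)=\exp\Big(V\sum_{l\ge1}\frac{s^l}{\sqrt{2\pi l}}\Big).
\]
The coefficients $b_m=\prod_{j\le m}(1+\frac{z-1}j)$ of $(1-s)^{-z}$ increase
with $m$, and the coefficients $G_m$ of $G$ are nonnegative. For every
$\theta>0$ it follows that
\[
  \E e^{\lambda F}\le b_n\sum_{m=0}^nG_m\le b_n\,e^{n\theta}G(e^{-\theta})
  \le b_n\exp\Big(n\theta+\frac V{\sqrt{2\theta}}\Big),
\]
where we used $\sum_{l\ge1}e^{-\theta l}l^{-1/2}\le
\int_0^\infty e^{-\theta t}t^{-1/2}dt=\sqrt{\pi/\theta}$. The infimum of the
last exponent is $\frac32(nV^2)^{1/3}$: take $\theta=\frac12(V/n)^{2/3}$, or
let $\theta\to0$ if $V=0$. Finally, $\log b_n\le(z-1)\log(en)$ and
$z-1\le(z^2-1)/2=\lambda/(1-2\lambda)$.
\end{proof}

By symmetry, the same bound holds for $\down n-\vu$ with $\vu\in\down n$.

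\section{Sharp bounds in isotonic regression}\label{s:iso}

The next result is Theorem 3.2 of \cite{B}.

\begin{thm}\label{t:iso}
Let $\vmu\in\R^n$ and $\hmu=\ls(\up n)$. Then
\[
  \E\sn{\hmu-\vmu}^2\le\min_{\vu\in\up n}
  \Big(\sn{\vu-\vmu}^2+\frac{\sigma^2k(\vu)}n\log\frac{en}{k(\vu)}\Big),
\]
and for each $x>0$, with probability greater than $1-e^{-x}$,
\[
  \sn{\hmu-\vmu}^2\le\min_{\vu\in\up n}
  \Big(\sn{\vu-\vmu}^2+\frac{2\sigma^2k(\vu)}n\log\frac{en}{k(\vu)}\Big)
  +\frac{4\sigma^2x}n .
\]
\end{thm}

\begin{proof}
Let $T_1,\dots,T_k$ be the $k=k(\vu)$ intervals on which $\vu$ is constant.
Then $\up n-\vu\subset D:=\up{|T_1|}\times\dots\times\up{|T_k|}$. By
\eqref{eq:rules}, Lemma \ref{l:main} at the zero vector, and
\eqref{eq:jensen},
\[
  \Lambda_\lambda(D)\le\frac\lambda{1-2\lambda}\,k\log\frac{en}k .
\]
Apply Proposition \ref{p:red} and \eqref{eq:markov}, letting $\lambda\to0$ for
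the first claim and taking $\lambda=1/4$ for the second.
\end{proof}

The nonparametric rate needs no further work.

\begin{cor}\label{c:iso}
Let $\vmu\in\R^n$ and $\hmu=\ls(\up n)$. For each $x>0$, with probability
greater than $1-e^{-x}$,
\[
  \sn{\hmu-\vmu}^2\le\min_{\vu\in\up n}
  \Big[\sn{\vu-\vmu}^2+6\sigma^2\Big(\frac{V(\vu)}{\sigma n}\Big)^{2/3}\Big]
  +\frac{\sigma^2(2\log(en)+4x)}n .
\]
\end{cor}

\begin{proof}
Use Proposition \ref{p:red} with $D=\up n-\vu$, then \eqref{eq:markov} and
Lemma \ref{l:main} with $\lambda=1/4$.
\end{proof}

Since $\log(en)\le3n^{1/3}$, this implies Corollary 3.3 of \cite{B}, and the
constant $c$ left unspecified there can be taken equal to $6$. The choice
$\lambda=3/8$ gives a bound in expectation with remainder
$4\sigma^2(V(\vu)/(\sigma n))^{2/3}+4\sigma^2\log(en)/n$.

\section{Convex regression for any design}\label{s:cvx}

\subsection{The parametric rate}

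\begin{thm}\label{t:cvx}
Let $x_1<\dots<x_n$, $\vmu\in\R^n$ and $\hmu=\ls(\K)$. For each $x>0$, with
probability greater than $1-e^{-x}$,
\[
  \sn{\hmu-\vmu}^2\le\min_{\vu\in\K}
  \Big(\sn{\vu-\vmu}^2+\frac{8\sigma^2q(\vu)}n\log\frac{en}{q(\vu)}\Big)
  +\frac{4\sigma^2x}n .
\]
Moreover, $\E\sn{\hmu-\vmu}^2$ is at most the minimum on the right side.
\end{thm}

\begin{proof}
By \eqref{eq:U}, \eqref{eq:rules} and Lemma \ref{l:main} at the zero vector,
for all $l\ge1$,
\begin{equation}\label{eq:LU}
  \Lambda_{1/4}(\U_l)\le\log l+\tfrac12\log(el)+\tfrac12\log(el)\le2\log(el).
\end{equation}
Let $T_1,\dots,T_q$ be a partition with $q=q(\vu)$ parts on which $\vu$ is
affine. For $\vv\in\K$, the restriction of $\vv-\vu$ to $T_j$ lists the values
of a convex function at increasing points, so it lies in $\U_{|T_j|}$. With
the coordinates grouped by part, this means that
$\K-\vu\subset D:=\U_{|T_1|}\times\dots\times\U_{|T_q|}$. By
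\eqref{eq:rules}, \eqref{eq:LU} and \eqref{eq:jensen} we have
$\Lambda_{1/4}(D)\le2q\log(en/q)$. Proposition \ref{p:red} and
\eqref{eq:markov} give both claims.
\end{proof}

This is Theorem 4.3 of \cite{B} with the constant halved. As $\K$ is a cone,
$F(\K)$ is the squared norm of the projection of $\vg$ onto $\K$, and
$F(\K)\le F(\U_n)$. So \eqref{eq:LU} also bounds the statistical dimension of
$\K$ by $8\log(en)$, which is Theorem 4.1 of \cite{B}.

\subsection{The rate \texorpdfstring{$n^{-2/3}$}{n\^{}(-2/3)}}

\begin{lemma}\label{l:U}
For each $\vu\in\U_n$, the set $\U_n-\vu$ is contained in a finite union $D$ of
closed convex sets, each containing the origin, such that
\[
  \Lambda_{1/4}(D)\le\tfrac52\log(en)+3\big(nV(\vu)^2\big)^{1/3}.
\]
\end{lemma}

\begin{proof}
Choose $a$ with $\vu\in\down a\times\up{n-a}$. Given $m\in\{1,\dots,n\}$, cut
$\{1,\dots,n\}$ after $\min(a,m)$ and after $\max(a,m)$ into consecutive
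intervals $A,B,C$, some of which may be empty. If $\vv\in\down m\times\up{n-m}$,
then $\vu$ and $\vv$ are both nonincreasing on $A$ and both nondecreasing on
$C$, while on $B$ they move in opposite directions. Writing $\vu_A,\vu_C$ for
the restrictions of $\vu$, we obtain
\[
  \vv-\vu\in D_m:=\big(\down{|A|}-\vu_A\big)\times\big(\pm\up{|B|}\big)
  \times\big(\up{|C|}-\vu_C\big),
\]
with the sign of $a-m$ in the middle factor. Take $D=\bigcup_mD_m$ and apply
\eqref{eq:rules} and Lemma \ref{l:main}.
\end{proof}

Since $\K\subset\U_n$, Proposition \ref{p:red} and \eqref{eq:markov} yield the
following.

\begin{thm}\label{t:cvx23}
Let $x_1<\dots<x_n$, $\vmu\in\R^n$ and $\hmu=\ls(\K)$. For each $x>0$, with
probability greater than $1-e^{-x}$,
\[
  \sn{\hmu-\vmu}^2\le\min_{\vu\in\K}
  \Big[\sn{\vu-\vmu}^2+12\sigma^2\Big(\frac{V(\vu)}{\sigma n}\Big)^{2/3}\Big]
  +\frac{\sigma^2(10\log(en)+4x)}n .
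\]
\end{thm}

Taking square roots gives Theorem 4.7 of \cite{B} for $\vu\in\K$. This
includes the case $\vu=\vmu\in\K$, which is the one used there to identify the
rate for the worst design. The statement in the preprint allows any
$\vmu\in\R^n$ and any $\vu\in\U_n$, but some restriction is needed: if
$\vu=\vmu\in\U_n\setminus\K$, that bound tends to $0$ with $\sigma$, whereas
the error is at least the distance from $\vmu$ to $\K$.

\appendix
\section{Unimodal regression}\label{s:uni}

Proposition \ref{p:red} does not apply to $\U_n$. The following substitute
concerns the unsquared loss, as do the results of \cite[Appendix A]{B}.

\begin{prop}\label{p:nonconvex}
Let $\sigma=1$ and $\vu\in\U_n$. Suppose that $\U_n-\vu\subset D$ and that
$tD\subset D$ for all $t\in[0,1]$. Then
$\en{\ls(\U_n)-\vmu}\le\en{\vu-\vmu}+2\sqrt{F(D)}$.
\end{prop}

\begin{proof}
Put $\hmu=\ls(\U_n)$, $\vw=\hmu-\vu$, $\hat R=\en{\hmu-\vmu}$ and
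$R=\en{\vu-\vmu}$. We may assume that $\delta:=\hat R-R>0$. The triangle
inequality gives $\delta\le\en{\vw}\le\hat R+R$, and
$\en{\vy-\hmu}\le\en{\vy-\vu}$ gives
$2\vg^T\vw\ge\hat R^2-R^2\ge\delta\en{\vw}$. The point
$\delta\vw/(2\en{\vw})$ lies in $D$, so
$F(D)\ge\delta^2/2-\delta^2/4=\delta^2/4$.
\end{proof}

\begin{thm}\label{t:uni}
Let $\vmu\in\R^n$, $\hmu=\ls(\U_n)$ and $\kappa(\vu)=\min(k(\vu)+1,n)$. For
$x>0$, each of the following holds with probability greater than $1-e^{-x}$:
\begin{align}
  \sn{\hmu-\vmu}&\le\min_{\vu\in\U_n}\Big[\sn{\vu-\vmu}
  +\frac{2\sigma}{\sqrt n}\Big(\sqrt{\kappa(\vu)\log\tfrac{en}{\kappa(\vu)}}
  +\sqrt{2(x+\log n)}\Big)\Big],\label{eq:uni1}\\
  \sn{\hmu-\vmu}&\le\min_{\vu\in\U_n}\Big[\sn{\vu-\vmu}
  +7\sigma\Big(\frac{V(\vu)}{\sigma n}\Big)^{1/3}\Big]
  +2\sigma\sqrt{\frac{10\log(en)+4x}n}.\label{eq:uni2}
\end{align}
\end{thm}

\begin{proof}
Inequality \eqref{eq:uni2} follows from Proposition \ref{p:nonconvex},
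Lemma \ref{l:U} and \eqref{eq:markov}, since $2\sqrt{12}<7$.

For \eqref{eq:uni1}, cut $\{1,\dots,n\}$ at the jumps of $\vu$ and after the
index $m$. This gives at most $\kappa(\vu)$ nonempty intervals. For
$\vv\in\down m\times\up{n-m}$, the difference $\vv-\vu$ is nonincreasing on
those up to $m$ and nondecreasing on the others. Let $D_m$ be the
corresponding product of monotone cones and let $D=\bigcup_mD_m$. Put
$\alpha=\sqrt{\kappa(\vu)\log(en/\kappa(\vu))}$ and
$\beta=\sqrt{2(x+\log n)}$. By \eqref{eq:rules}, Lemma \ref{l:main} and
\eqref{eq:jensen},
\[
  \frac{\Lambda_\lambda(D)+x}\lambda\le
  \frac{\alpha^2}{1-2\lambda}+\frac{\beta^2}{2\lambda}=(\alpha+\beta)^2
  \qquad\text{for }2\lambda=\frac\beta{\alpha+\beta}.
\]
Conclude with \eqref{eq:markov} and Proposition \ref{p:nonconvex}.
\end{proof}

Inequality \eqref{eq:uni1} is Theorem A.4 of \cite{B}, except that $k(\vu)+1$
is capped at $n$. Inequality \eqref{eq:uni2} implies Theorem A.5 of \cite{B},
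because $\sqrt{10}<2+\sqrt2$.

\end{document}
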